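\documentclass[reqno,12pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{cite}
\usepackage[breaklinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Md}{\mathcal{M}}
\newcommand{\Vd}{\mathcal{V}}
\newcommand{\ba}{\bm{\alpha}}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Li}{Li_2}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{From state integrals to flat connections}
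\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
The partition functions of $SL(2,\C)$ Chern--Simons theory at level one are state integrals of Faddeev's quantum dilogarithm. For large real coupling, that is for $b \to \ii$ along the unit circle, Witten's semiclassical formula predicts that they are sums of oscillating contributions of all flat connections. We prove that the state integral of every ideal triangulation with positive angles has a complete asymptotic expansion in this limit. Its frequencies are volumes of solutions of the gluing equations or of their degenerations, and every nondegenerate solution enters with the predicted Chern--Simons phase and one-loop amplitude. In the absence of certain normal surfaces only flat connections contribute. This covers all slopes of the figure-eight knot other than $\pm 4$.
\end{abstract}

\maketitle

\tableofcontents

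\section{Introduction}

The semiclassical formula
\begin{align} \label{witten}
	Z_{k,s}(M) \sim \sum_{\rho} \frac{1}{\tau(\rho)} \exp \Bigl( - \frac{\ii}{2\pi} \bigl( s \Vol(\rho) + k \CS(\rho) \bigr) \Bigr), \qquad s \to \infty,
\end{align}
is a basic prediction of Chern--Simons theory with gauge group $SL(2,\C)$, see~\cite{W2, G} and the reviews~\cite{D3, Ya}. Here $k \in \Z$ and $s \in \R$ are the couplings, $\rho$ runs over flat connections on a three-manifold $M$, and $\tau(\rho)$ is the modulus of the adjoint Reidemeister torsion. For compact groups the analogous statement is Witten's asymptotic expansion conjecture~\cite{W1, A}, whose first hyperbolic cases, the Dehn fillings of the figure-eight knot, were obtained in~\cite{CM}.

For $k = 1$ the left-hand side of~\eqref{witten} is modelled by the state integrals of~\cite{DGLZ, D1, D2} and of the Teichm\"uller TQFT~\cite{AK}. They depend on $s$ through $b^2 = (1 + \ii s)/(1 - \ii s)$. Their asymptotics has been studied extensively for $b \to 0$, where $s$ is imaginary and the hyperbolic structure alone dominates~\cite{AK, BGP, BW, LMSWY}. This is not the weak coupling limit of~\eqref{witten}, as stressed in~\cite{DG2}. The latter is the opposite end $\hbar = (1 + s^2)/4 \to \infty$ of the Teichm\"uller TQFT, where a real integration contour has to detect all complex flat connections at once. To our knowledge, \eqref{witten} has not been proved for any hyperbolic manifold.

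The main goal of this paper is to determine the asymptotics of state integrals as $s \to \infty$. Theorem~\ref{thm:main} gives a complete expansion for every ideal triangulation. It consists of the terms predicted by~\eqref{witten}, with the torsion in the one-loop form of~\cite{DG1}, and of finitely many series attached to degenerate solutions of the gluing equations. We show that the second group is absent under a combinatorial condition, which holds for infinitely many slopes of the figure-eight knot, and that it does not affect the largest volumes. For general triangulations we do not prove that these extra series vanish or come from flat connections, so this part of the prediction remains open.

The proof converts the real contour into a complex domain. Such a passage from the line to the cylinder, by cutting the contour into periods, was used in~\cite{BSS} to degenerate hyperbolic beta and conical integrals to complex Euler integrals. There the integrands have pointwise limits and one deals with Riemann sums. Ours oscillate with frequency $s$, and we use Poisson summation, as is customary for quantum invariants~\cite{O}. Related sums over all solutions of the gluing equations occur in the exact evaluation of one-dimensional state integrals at positive rational $b^2$~\cite{GK} and in the conjectures on the meromorphic 3D-index~\cite{HKS, GW}.

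Section~\ref{sec:dilog} collects the properties of the quantum dilogarithm for $|b| = 1$. In Section~\ref{sec:main} we state and prove the main theorem. In Section~\ref{sec:surfaces} we describe when degenerate solutions play no role and treat the figure-eight knot. Section~\ref{sec:concl} lists some remaining questions. Auxiliary statements are proved in the Appendices.

\section{Properties of the quantum dilogarithm} \label{sec:dilog}

\subsection{Unitary regime}

For $s > 0$ denote
\begin{align} \label{param}
	h = \frac{1}{\sqrt{1 + s^2}}, \qquad b = h (1 + \ii s), \qquad \epsilon = \frac{4\pi}{s + \ii}, \qquad q^t = e^{-\epsilon t},
\end{align}
so that $|b| = 1$ and $q = e^{2\pi \ii b^2}$. Faddeev's quantum dilogarithm is
\begin{align} \label{Phi}
	\Phi_b(x) = \frac{(q^{1/2} e^{2\pi b x}; q)_\infty}{(\bar{q}^{1/2} e^{2\pi \bar{b} x}; \bar{q})_\infty}, \qquad (z; q)_\infty = \prod_{n = 0}^\infty (1 - z q^n).
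\end{align}
It has no zeros or poles in the strip $|\Im x| < h$ and satisfies the inversion and Fourier transform formulas~\cite{FKV, AK}
\begin{align} \label{inv}
	\Phi_b(x) \, \Phi_b(-x) & = e^{- \frac{\pi \ii}{6}(1 - 2h^2)} \, e^{\pi \ii x^2}, \\[4pt] \label{fourier}
	\int_{\R + \ii a} \Phi_b(x) \, e^{2\pi \ii x y} \, dx & = e^{\frac{\pi \ii}{12}(1 + 4h^2)} \, e^{-\pi \ii y^2} \, \Phi_b(y + \ii h),
\end{align}
where $0 < a < h$ and $-a < \Im y < 0$.

Let $\ba = (\alpha, \alpha', \alpha'')$ be positive numbers with sum $1$, the dihedral angles of a tetrahedron divided by $\pi$. The function
\begin{align} \label{psi}
	\psi_{\ba}(x) = e^{2\pi h \alpha' x} \, \Phi_b \bigl( x + \ii h (1 - \alpha) \bigr)
\end{align}
decays exponentially on the real line. Applying~\eqref{fourier} and Fourier inversion we obtain
\begin{align} \label{rot}
	\psi_{\ba}(x) = \zeta_{\ba} \int_\R e^{-2\pi \ii x y - \pi \ii y^2} \, \psi_{\ba^+}(y) \, dy, \qquad \ba^+ = (\alpha', \alpha'', \alpha),
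\end{align}
where $\zeta_{\ba} = \exp \pi \ii \bigl( \frac{1}{12} + h^2 [\frac{1}{3} + \alpha'^2 - 2\alpha'(1 - \alpha)] \bigr)$.

\subsection{Restriction to the spiral}

For real $x$ the point
\begin{align}
	z(x) = e^{2\pi b x}
\end{align}
runs along a logarithmic spiral, which fills $\C^*$ as $s \to \infty$. For $x \in \R^r$ we use the same notation componentwise. If $w = \xi + \ii \phi$ is any logarithm of $z(x)$, then
\begin{align} \label{winding}
	\xi = 2\pi h x, \qquad s \xi - \phi = 2\pi n, \qquad n \in \Z^r.
\end{align}
All oscillating factors below have the form
\begin{align}
	E(W) = \exp \Bigl( - \frac{\ii}{2\pi} \Im \bigl[ (s + \ii) W \bigr] \Bigr) = \exp \Bigl( - \frac{\ii}{2\pi} \bigl( s \Im W + \Re W \bigr) \Bigr).
\end{align}
For a real symmetric matrix $Q$ and $t, m \in \R^r$, substitution of~\eqref{winding} gives
\begin{align} \label{E-ids}
	\begin{gathered}
		e^{-\pi \ii x^T Q x} = e^{-\pi \ii n^T Q n} \, E \bigl( \tfrac{1}{2} w^T Q w \bigr), \\[4pt]
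		e^{-2\pi \ii \, t \cdot x} = E(2\pi b \, t \cdot w), \qquad e^{2\pi \ii \, m \cdot n} = E(-2\pi \ii \, m \cdot w).
	\end{gathered}
\end{align}
Continuation of $\Li(z)$ across the cut $(1, \infty)$ adds $\pm 2\pi \ii \log z$. By the last identity, this does not change $E(\Li(z))$ on the spiral.

We call a \emph{symbol} a function on $(\C^*)^r$ of the form
\begin{align} \label{symbol}
	F(z, s) = G(z, 1/s) \prod_{j = 1}^r \frac{|z_j|^{c_j}}{(1 + |z_j|^2)^{(c_j + d_j)/2}}, \qquad c_j, d_j > 0,
\end{align}
where $G$ is smooth on $(\PP^1)^r \times [0, 1/s_0]$ for some $s_0$. Its support means the closure of the union of the supports over $s$. Any derivative of $F$ in $\xi, \phi, s$, of order $l$ in $s$, is $O(s^{-l} e^{-\kappa |\xi|})$ for some $\kappa > 0$. The following statement is proved in Appendix~\ref{sec:qprod}.

\begin{lemma} \label{lem:wkb}
	Let $\chi$ be a smooth function on $\PP^1$ equal to $1$ near $z = 1$. There is a symbol $f_{\ba}$, vanishing wherever $\chi = 1$, such that for $z = z(x)$, $x \in \R$,
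	\begin{align}
		\bigl( 1 - \chi(z) \bigr) \, \psi_{\ba}(x) = f_{\ba}(z, s) \, E \bigl( \Li(z) \bigr).
	\end{align}
	Its value at $s = \infty$ is $(1 - \chi(z)) \, |z|^{\alpha'} |1 - z|^{\alpha - 1}$.
\end{lemma}

\section{From state integrals to flat connections} \label{sec:main}

\subsection{Gluing equations}

Let $M$ be an oriented three-manifold with toral cusps and an ideal triangulation with $N$ tetrahedra. Choose a slope on each cusp and denote this collection by $\gamma$. The shapes of the tetrahedra are
\begin{align}
	z \in U = (\C \setminus \{0, 1\})^N, \qquad z_j' = \frac{1}{1 - z_j}, \qquad z_j'' = 1 - \frac{1}{z_j}.
\end{align}
Every edge and every slope gives an equation $\prod_j z_j^{g_j} (z_j')^{g_j'} (z_j'')^{g_j''} = 1$, see~\cite{Th, NZ}. With $a = g - g''$ and $a' = g' - g''$ it takes the form
\begin{align} \label{one-eq}
	\prod_{j = 1}^N z_j^{a_j} (z_j')^{a_j'} = (-1)^{a \cdot a'},
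\end{align}
where the sign is verified in Lemma~\ref{lem:parity}. The vectors $(a, a')$ span a Lagrangian subspace of $\R^{2N}$~\cite{NZ}. Let the rows of $(A | B)$ be a basis of the lattice $\Lambda$ of all integer points of this subspace. Every Lagrangian subspace is transversal to one spanned by coordinate vectors. Hence, after cyclic relabelling of the shapes in some tetrahedra, we have
\begin{align} \label{datum}
	A B^T = B A^T, \qquad A \Z^N + B \Z^N = \Z^N, \qquad \det B \neq 0.
\end{align}
In particular, $Q = B^{-1} A$ is symmetric. In multi-index notation, put
\begin{align} \label{gluing}
	X = \bigl\{ z \in U \; | \; z^A (z')^B = \sigma \bigr\}, \qquad \sigma_l = (-1)^{(A B^T)_{ll}}.
\end{align}
The right-hand side of~\eqref{one-eq} is a character of $\Lambda$, so the points of $X$ solve all equations~\eqref{one-eq}. They define flat $PSL(2,\C)$ connections on $M$ with unipotent or trivial holonomy along $\gamma$. If the vectors $(a, a')$ generate $\Lambda$, then $X$ consists of all solutions. For one cusp this is the case when the Dehn filling $M_\gamma$ is a $\Z/2$-homology sphere~\cite[Section 4]{N}.

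The Bloch--Wigner function $D(z) = \Im \Li(z) + \ln |z| \arg(1 - z)$ is continuous on $\PP^1$, vanishes at $0, 1, \infty$, and satisfies $D(z') = D(z)$. So the volume
\begin{align}
	\Vol(z) = \sum_{j = 1}^N D(z_j)
\end{align}
is continuous on $(\PP^1)^N$. Let $\bar{X} \subset (\PP^1)^N$ be the set of limits of sequences in $U$ along which $z^A (z')^B \to \sigma$. We call the points of $X_\infty = \bar{X} \setminus X$ \emph{degenerate solutions} and denote
\begin{align}
	\Vd_\infty = \Vol(X_\infty).
\end{align}
This set is finite by Lemma~\ref{lem:finite}.

\subsection{The asymptotic expansion}

Given angles $\ba_1, \dots, \ba_N$, the state integral is
\begin{align} \label{Z}
	Z(s) = \frac{1}{\sqrt{|\det B|}} \int_{\R^N} e^{-\pi \ii x^T Q x} \prod_{j = 1}^N \psi_{\ba_j}(x_j) \, dx.
\end{align}
After the shift $x \to x - \ii h (\bm{1} - \alpha)$ it depends on the angles, up to a phase $e^{O(h^2)}$, only through the contour and the vector $A \alpha + B \alpha'$. In the topological setting one takes an angle structure with zero rotational holonomy along $\gamma$, and~\eqref{Z} is the Neumann--Zagier form~\cite{D1, D2} of the level one partition function. We take~\eqref{Z} as the definition and do not use its invariance properties.

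To describe the contribution of a flat connection, for a rational symmetric $r \times r$ matrix $Q$ expand the periodic function
\begin{align} \label{gauss}
	c(n) = e^{-\pi \ii n^T Q n} = \sum_{m \in \mathbb{Q}^r / \Z^r} \hat{c}(m) \, e^{2\pi \ii \, m \cdot n}, \qquad n \in \Z^r,
\end{align}
into a finite Fourier series, and let $\Md = \{ m \in \mathbb{Q}^r \; | \; \hat{c}(m) \neq 0 \}$. For $Q = B^{-1} A$, Lemma~\ref{lem:gauss} states that
\begin{align} \label{support}
	\Md = \bigl\{ m \; | \; e^{2\pi \ii B m} = \sigma \bigr\}, \qquad |\hat{c}(m)| = |\det B|^{-1/2} \quad \text{for } m \in \Md.
\end{align}
Therefore $z \in X$ if and only if $w = \log z$ is a critical point of
\begin{align} \label{Wm}
	W_m(w) = \frac{1}{2} w^T Q w + \sum_{j = 1}^N \Li(e^{w_j}) - 2\pi \ii \, m \cdot w
\end{align}
for some $m \in \Md$. Taking principal branches, continued from above on the cuts, define $\CS(z) \in \R / 4\pi^2 \Z$ and $\tau(z) \geq 0$ by
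\begin{align} \label{CS}
	e^{- \frac{\ii}{2\pi} \CS(z)} & = \sqrt{|\det B|} \; \hat{c}(m) \, e^{- \frac{\ii}{2\pi} \Re W_m(w)}, \\[4pt] \label{tau}
	\tau(z) & = \bigl| \det \bigl( A \diag(1 - z_j) + B \diag(z_j) \bigr) \bigr| \, \prod_{j = 1}^N |z_j|^{-\alpha_j'} |1 - z_j|^{-\alpha_j}.
\end{align}
Up to rational multiples of $\pi^2$, \eqref{CS} is Neumann's dilogarithmic expression for the Chern--Simons invariant~\cite{N}. In the topological setting~\eqref{tau} is, up to a constant factor, the modulus of the one-loop invariant of~\cite{DG1}, conjectured there to be the adjoint Reidemeister torsion. We call $z$ \emph{nondegenerate} if $\tau(z) \neq 0$. Such points belong to the finite set $X_0$ of isolated points of $X$.

By a \emph{power-log series} we mean a formal sum $\sum c_{\lambda, l} \, s^{-\lambda} (\ln s)^l$, where the integers $l \geq 0$ are bounded and only finitely many real exponents $\lambda$ lie below any given number. The sign $\sim$ means that truncation at $\lambda \leq L$ leaves an error $O(s^{-L})$ for every $L$.

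\begin{theorem} \label{thm:main}
	Let the integer matrices $A, B$ satisfy~\eqref{datum} and let all angles be positive. Then, as $s \to +\infty$,
	\begin{align} \label{main}
		Z(s) \sim \sum_{z \in X_0} e^{- \frac{\ii s}{2\pi} \Vol(z)} \, Z_z(s) + \sum_{v \in \Vd_\infty} e^{- \frac{\ii s}{2\pi} v} \, Z_v^\infty(s)
	\end{align}
	with some power-log series $Z_z$ and $Z_v^\infty$. The series $Z_z$ is determined by the integrand of~\eqref{Z} near $z$, see~\eqref{local}. For nondegenerate $z$ it has the form
	\begin{align} \label{one-loop}
		Z_z(s) = \frac{e^{- \frac{\ii}{2\pi} \CS(z)}}{\tau(z)} \Bigl( 1 + \frac{a_1(z)}{s} + \frac{a_2(z)}{s^2} + \cdots \Bigr).
	\end{align}
\end{theorem}

The proof occupies Sections~\ref{sec:outline}--\ref{sec:calc}. Under the sole assumption~\eqref{datum} the second sum in~\eqref{main} cannot be omitted. For example, if $N = 1$, $A = 0$, $B = 1$, then $X$ is empty and $X_\infty = \{0\}$, while $Z = \zeta_{\ba} \Phi_b(\ii h (1 - \alpha'))$ grows like $s^{1 - \alpha'}$.

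\subsection{Outline} \label{sec:outline}

Suppose first that all $z(x_j)$ stay away from $1$. Then the integrand of~\eqref{Z} is described by Lemma~\ref{lem:wkb}. Summation over the turns of the spiral converts the integral over $\R^N$ into oscillatory integrals over $(\C^*)^N$ with phases $\Im W_m$, see Section~\ref{sec:cyl}. Every complex critical point of $W_m$ is a real stationary point of such a phase.

The new domain is not compact, and stationary points can run off to infinity. In Section~\ref{sec:inf} we show that they do so only along the kernel of the quadratic part of the phase. In these directions the phase extends analytically to a compactification, which yields a complete expansion. Its frequencies are then identified by averaging over $s$.

Near $z = 1$ the poles of $\Phi_b$ approach the contour and Lemma~\ref{lem:wkb} fails. In Section~\ref{sec:sing} we move this point to infinity by means of~\eqref{rot}, at the cost of one more integration. Section~\ref{sec:calc} puts the pieces together.

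\subsection{Passing to the cylinder} \label{sec:cyl}

Let $Q$ be any rational symmetric $r \times r$ matrix, $t \in \R^r$ and $J \subset \{1, \dots, r\}$. Let $F$ be a symbol whose support does not meet $\{z_j = 1\}$ for $j \in J$. We call
\begin{align} \label{reg}
	I(s) = \int_{\R^r} F(z(x), s) \, e^{-\pi \ii x^T Q x - 2\pi \ii \, t \cdot x} \prod_{j \in J} E \bigl( \Li(z(x_j)) \bigr) \, dx
\end{align}
a \emph{regular integral}.

Fix a large $R$ and cover each factor $\C^*$ by finitely many small discs and half-strips $\{\pm \xi_j > R, \; |\phi_j - \mathrm{const}| < 1\}$. A product of such sets will be called a \emph{cell}. We keep only the cells that meet the support of $F$, and take the discs so small that their closures avoid $z_j = 1$ for $j \in J$. On each cell fix a branch of $w$, continue $\Li(z_j)$, $j \in J$, from the principal value at some point, and set
\begin{align} \label{Wm-gen}
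	W_m(w) = \frac{1}{2} w^T Q w + \sum_{j \in J} \Li(e^{w_j}) + (2\pi b \, t - 2\pi \ii m) \cdot w.
\end{align}
Choose a subordinate product partition of unity whose factors do not depend on $\xi_j$ for $|\xi_j| > R + 1$. We denote the resulting pieces of $F$ by the same letter, and the holomorphic gradient by $W_m'$.

\begin{lemma} \label{lem:cyl}
	On each cell let $\eta_m(w, s)$, $m \in \Md$, be smooth functions equal to $1$ at the points of the support of $F$ where $|W_m'| \leq s^{-1/4}$. Assume that their derivatives of order $l \geq 0$ in $\xi, \phi$ are $O(s^{l/4})$ uniformly in $m$. Then
	\begin{align} \label{cyl}
		I(s) = \frac{1}{(4\pi^2 h)^r} \sum_{\mathrm{cells}} \; \sum_{m \in \Md} \hat{c}(m) \int F \, \eta_m \, E(W_m) \, d\xi \, d\phi + O(s^{-\infty}),
	\end{align}
	where the error bound does not depend on $t$.
\end{lemma}

\begin{proof}
	Put $g(\xi, \phi) = F \, E(W_0)$, extended by zero to $\R^{2r}$. By~\eqref{winding} and~\eqref{E-ids}, the contribution of a cell equals
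	\begin{align}
		\frac{1}{(2\pi h)^r} \int_{\R^r} \sum_{n \in \Z^r} c(n) \, g(\xi, s\xi - 2\pi n) \, d\xi.
	\end{align}
	The function $g$ is smooth and compactly supported in $\phi$. Inserting~\eqref{gauss} and applying Poisson summation we get
	\begin{align}
		\sum_{n \in \Z^r} c(n) \, g(\xi, s\xi - 2\pi n) = \frac{1}{(2\pi)^r} \sum_{m \in \Md} \hat{c}(m) \int_{\R^r} g(\xi, \phi) \, e^{\ii m \cdot (s\xi - \phi)} \, d\phi.
	\end{align}
	Since $e^{\ii m \cdot (s \xi - \phi)} = E(-2\pi \ii \, m \cdot w)$ for all $w$, this is~\eqref{cyl} with $\eta_m = 1$ and no error.

	It remains to estimate the integrals with amplitude $F (1 - \eta_m)$. The real gradient of the phase of $E(W_m)$ has length $|s + \ii| \, |W_m'| / 2\pi$. The Hessian
	\begin{align} \label{hess}
		W_m'' = Q + \diag \Bigl( \frac{z_j}{1 - z_j} \Bigr)_{j \in J}
	\end{align}
	and all its derivatives are bounded and do not depend on $m, t$. On the support of the amplitude $|W_m'| \geq s^{-1/4}$. So each integration by parts along the gradient gains a factor
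	\begin{align}
		\frac{C s^{1/4}}{s |W_m'|} \leq \frac{2C s^{-1/2}}{1 + |W_m'|}.
	\end{align}
	After $l$ steps the integrand is $O \bigl( s^{-l/2} (1 + |W_m'|)^{-l} e^{-\kappa |\xi|} \bigr)$. As $W_m' = W_0' - 2\pi \ii m$ and $\Md$ is a finite union of cosets of $\Z^r$, for $l > r$ the sum over $m$ converges uniformly. This proves the claim.
\end{proof}

In particular, if $|W_m'|$ is bounded below on the support of $F$, uniformly in $m$, we may take $\eta_m = 0$ and obtain $I = O(s^{-\infty})$.

\subsection{Expansion of regular integrals} \label{sec:inf}

Now let $t = 0$, so that $W_m$ does not depend on $s$. A \emph{critical sequence} is a sequence of points of the support of $F$, each with a cell containing it and some $m \in \Md$, along which $W_m' \to 0$.

\begin{proposition} \label{prop:reg}
	A regular integral with $t = 0$ has an expansion
	\begin{align} \label{reg-exp}
		I(s) \sim \sum_v e^{- \frac{\ii s}{2\pi} v} \, I_v(s)
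	\end{align}
	with finitely many distinct real $v$ and nonzero power-log series $I_v$. Each of these $v$ is the limit of $\sum_{j \in J} D(z_j)$ along some critical sequence.
\end{proposition}

\begin{proof}
	\noindent \textit{Step 1.} Fix a cell and let $K$ be the set of indices $j$ for which its factor is a half-strip. If $\xi_j > R$ and $j \in J$, then for some odd integer $l$
	\begin{align}
		\Li(e^{w_j}) = - \frac{1}{2} (w_j - \pi \ii l)^2 - \frac{\pi^2}{6} - \Li(e^{-w_j}).
	\end{align}
	Insert this formula and reverse the sign of $w_j$ in all half-strips $\xi_j > R$. Then $\xi_j < -R$ for $j \in K$, and
	\begin{align} \label{W-tilde}
		W_m = \frac{1}{2} w^T \tilde{Q} w - 2\pi \ii \, \tilde{m} \cdot w + \sum_{j = 1}^r L_j(w_j).
	\end{align}
	Here $\tilde{Q}$ is one of finitely many rational symmetric matrices, and $\tilde{m} \in d^{-1} \Z^r$ with $d$ independent of $R$. For $j \in K$ the function $L_j$ is $0$ or $\pm \Li(e^{w_j})$, up to a constant, so that $L_j' = O(e^{-R})$. For $j \notin K$ it is holomorphic near the closed disc.

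	Consider the rational subspace
	\begin{align}
		V = \bigl\{ u \in \R^r \; | \; \tilde{Q} u = 0, \;\; u_j = 0 \text{ for } j \notin K \bigr\}.
	\end{align}
	For $u \in V$ we have $u \cdot W_m' = -2\pi \ii \, u \cdot \tilde{m} + O(e^{-R} |u|)$. The orthogonal projection of $d^{-1} \Z^r$ to $V$ is discrete. Hence, if $R$ is large enough, $|W_m'|$ is bounded below unless $\tilde{m} \perp V$. Besides, $W_m' = \tilde{Q} w - 2\pi \ii \tilde{m} + O(1)$ and $\phi$ is bounded. So $|W_m'| \geq 1$ unless $m$ lies in a finite set and $\tilde{Q} \xi$ lies in a fixed ball.

	By Lemma~\ref{lem:cyl}, we may therefore keep finitely many $m$, all with $\tilde{m} \perp V$, and take for $\eta_m$ a compactly supported function of $\tilde{Q} \xi$.
	\medskip

	\noindent \textit{Step 2.} Write $\xi = u + \xi^\perp$ with $u \in V$ and $\xi^\perp \in V^\perp$. On the remaining support $\tilde{Q} \xi$ and $\xi_j$, $j \notin K$, are bounded. So $\xi^\perp$ is bounded and $u$ lies in a polyhedron $\{ u \in V \; | \; u_j \leq C, \; j \in K \}$, which contains no line. Triangulate it into finitely many sets parametrised by
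	\begin{align}
		u = p + \sum_i \lambda_i u^{(i)}, \qquad \lambda_i \geq 0,
	\end{align}
	where $p$ runs over a simplex and $u^{(i)} \in V$ are nonzero integer vectors with nonpositive entries. Put $y_i = e^{-\lambda_i} \in (0, 1]$. Then $e^{u_j}$ is $e^{p_j}$ times a monomial in $y$.

	The polynomial part of~\eqref{W-tilde} does not depend on $u$, and the rest depends on it only through $e^{u_j}$. Thus $W_m$ is a real analytic function of $(y, p, \xi^\perp, \phi)$ near the support of the amplitude, including the faces $y_i = 0$. By~\eqref{symbol},
	\begin{align}
		F \, \eta_m \, e^{- \frac{\ii}{2\pi} \Re W_m} \, d\xi \, d\phi = H \prod_i y_i^{a_i - 1} \, dy \, dp \, d\xi^\perp d\phi
	\end{align}
	with $a_i > 0$ and $H$ smooth in all variables and in $1/s$. Expand $H$ and $(sh)^{-r}$ by Taylor's formula in $1/s$, and apply Lemma~\ref{lem:osc} to each term. This gives~\eqref{reg-exp}.
	\medskip

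	\noindent \textit{Step 3.} We return to the original variables and detect the frequencies by averaging in $s$, as is done for the wave trace~\cite{DuG}. The function $L(w) = \Li(e^w)$ satisfies $\Im L = D(e^w) + \xi \Im L'$, and this persists under continuation across the cut. Together with $\Im \frac{1}{2} w^T Q w = \xi^T Q \phi$ it implies
	\begin{align} \label{euler}
		\Im W_m = \sum_{j \in J} D(z_j) + \xi \cdot \Im W_m'.
	\end{align}

	Suppose that $v$ is not a limit along a critical sequence. Then for some $\delta > 0$ we have $|\sum_{j \in J} D(z_j) - v| \geq 2\delta$ at all points of the support where $|W_m'| \leq \delta$. Apply Lemma~\ref{lem:cyl} with $\eta_m = \eta(s^{1/4} W_m')$, where $\eta$ equals $1$ on the unit ball and has compact support. At each point only boundedly many $m$ contribute. For a nonzero smooth $\varrho \geq 0$ supported in $[1, 2]$ consider
	\begin{align} \label{average}
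		\int \varrho(s/S) \, e^{\frac{\ii s}{2\pi} v} \, I(s) \, ds, \qquad S \to \infty.
	\end{align}
	The region $|\xi| > S^{1/8}$ contributes $O(S^{-\infty})$ due to the decay of $F$. In the rest $|W_m'| = O(S^{-1/4})$, so that $|\Im W_m - v| \geq \delta$ by~\eqref{euler}. Each derivative of $\varrho(s/S) \, h^{-r} F \eta_m$ in $s$ gains a factor $1/S$. Integrating by parts in $s$ we find that~\eqref{average} is $O(S^{-\infty})$.

	On the other hand, suppose that $v$ occurs in~\eqref{reg-exp} and $I_v$ has leading term $c \, s^{-\lambda} (\ln s)^l$. The terms with other frequencies contribute $O(S^{-\infty})$ to~\eqref{average}. So this integral is asymptotic to a nonzero multiple of $S^{1 - \lambda} (\ln S)^l$, which is a contradiction.
\end{proof}

\subsection{Removing the singular point} \label{sec:sing}

Fix $0 < \rho \leq 1/100$ and a smooth function $\chi$ equal to $1$ for $|z - 1| \leq \rho$ and to $0$ for $|z - 1| \geq 2\rho$. Denote $z = z(x)$ and $u = z(y)$. By~\eqref{rot} we have $\psi_{\ba} = \psi_{\ba}^0 + \psi_{\ba}^1 + \psi_{\ba}^2$, where
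\begin{align} \label{split}
	\begin{aligned}
		\psi_{\ba}^0(x) & = \bigl( 1 - \chi(z) \bigr) \psi_{\ba}(x), \\
		\psi_{\ba}^1(x) & = \zeta_{\ba} \, \chi(z) \int_\R e^{-2\pi \ii x y - \pi \ii y^2} \, \psi_{\ba^+}^0(y) \, dy, \\
		\psi_{\ba}^2(x) & = \zeta_{\ba} \, \chi(z) \int_\R e^{-2\pi \ii x y - \pi \ii y^2} \, \chi(u) \, \psi_{\ba^+}(y) \, dy.
	\end{aligned}
\end{align}

\begin{lemma} \label{lem:sing}
	In the norm of $L^1(\R)$ we have $\| \psi_{\ba}^0 \| = O(s)$, $\| \psi_{\ba}^1 \| = O(s^2)$ and $\| \psi_{\ba}^2 \| = O(s^{-\infty})$.
\end{lemma}

\begin{proof}
	The first two bounds follow from Lemma~\ref{lem:wkb}, since the support of $\chi(z(x))$ has length $O(s)$. In $\psi_{\ba}^2$ apply~\eqref{rot} once more, to $\psi_{\ba^+}$. With $\omega = z(x')$ and $\bm{\beta} = \ba^{++}$, we have to estimate
	\begin{align}
		\iint e^{-\pi \ii (y + x')^2 - 2\pi \ii x y} \, \chi(u) \, \bigl[ \chi(\omega) \psi_{\bm{\beta}}(x') + \psi_{\bm{\beta}}^0(x') \bigr] \, dy \, dx'
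	\end{align}
	for $|z - 1| \leq 2\rho$.

	In the first term the integral over $y$ is regular, with $Q = 1$, $J = \varnothing$, $t = x + x'$ and $\Md = \frac{1}{2} + \Z$. Here $e^{W_m'} = - z u \omega$ is close to $-1$. By Lemma~\ref{lem:cyl}, this integral is $O(s^{-\infty})$ uniformly in $x, x'$.

	The second term is a regular integral in $(y, x')$ with $t = (x, 0)$ and $\Md = (\frac{1}{2} + \Z)^2$. The exponentials of the two components of $W_m'$ are
	\begin{align}
		- z u \omega, \qquad - \frac{u \omega}{1 - \omega}.
	\end{align}
	If the first one is within $1/10$ of $1$, then $|\omega + 1| \leq 0.15$ and the second has modulus less than $0.7$. So this term is also $O(s^{-\infty})$, uniformly in $x$.

	Let $\mu$ be the largest of the norms $\| \psi^2 \|$ over the three cyclic permutations of $\ba$. It is finite for each $s$. Since $\chi(\omega) \psi_{\bm{\beta}} = \psi_{\bm{\beta}}^1 + \psi_{\bm{\beta}}^2$, we have shown that $\mu \leq O(s^{-\infty}) (s^2 + \mu)$. Hence $\mu = O(s^{-\infty})$.
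\end{proof}

\subsection{Calculating the expansion} \label{sec:calc}

We can now prove Theorem~\ref{thm:main}. Choose $\rho$ so that all points of $X_0$ satisfy $|z_j - 1| > 3\rho$ for every $j$.
\medskip

\noindent \textit{Step 1.} By Lemma~\ref{lem:sing},
\begin{align}
	\sqrt{|\det B|} \; Z = \sum_{P \subset \{1, \dots, N\}} I_P + O(s^{-\infty}),
\end{align}
where $I_P$ is obtained by replacing $\psi_{\ba_j}$ with $\psi_{\ba_j}^1$ for $j \in P$ and with $\psi_{\ba_j}^0$ for $j \notin P$. Due to Lemma~\ref{lem:wkb}, $I_P$ is a regular integral with $t = 0$ in the variables $x_1, \dots, x_N$ and $y_j$, $j \in P$. Its quadratic form is
\begin{align}
	x^T Q x + \sum_{j \in P} (2 x_j y_j + y_j^2),
\end{align}
and the dilogarithms depend on $z_j$ for $j \notin P$ and on $u_j = z(y_j)$ for $j \in P$. The corresponding function~\eqref{gauss} is $c(n) \prod_{j \in P} (-1)^{n_j'}$. So the first $N$ components of $m$ run over the set~\eqref{support}, and the others over $\frac{1}{2} + \Z$.

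Define $\tilde{z} \in U$ by $\tilde{z}_j = z_j$ for $j \notin P$ and $\tilde{z}_j = 1 - 1/u_j$ for $j \in P$, so that $\tilde{z}_j' = u_j$ in the latter case. Let $e$ be the vector of the first $N$ components of $W_m'$ and let $e_j^*$, $j \in P$, be the remaining ones. Exponentiating them we get
\begin{align}
	e^{B e} = \sigma \, z^A (\tilde{z}')^B, \qquad e^{e_j^*} = \frac{z_j}{\tilde{z}_j}.
\end{align}
Therefore $\tilde{z}^A (\tilde{z}')^B \to \sigma$ along any critical sequence, and a subsequence of the points $\tilde{z}$ converges to a point of $\bar{X}$. The sum of Bloch--Wigner functions in Proposition~\ref{prop:reg} equals $\Vol(\tilde{z})$. If $j \in P$, the limit point satisfies $|\tilde{z}_j - 1| \leq 2\rho$, and so it is not in $X_0$.
\medskip

\noindent \textit{Step 2.} For each $p \in X_0$ take a smooth function $\chi_p$ equal to $1$ near $p$, with a small support containing no other point of $X$. Write $I_\varnothing = \sum_{p} I_p + I'$, where $I_p$ contains the additional factor $\chi_p(z)$. The critical sequences of $I'$ also have no limit points in $X_0$.

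By Proposition~\ref{prop:reg}, the integrals $I'$ and $I_P$, $P \neq \varnothing$, have expansions with frequencies in $\Vol(\bar{X} \setminus X_0)$. This set equals $\Vd_\infty$. Indeed, a non-isolated point of $X$ lies on an irreducible affine variety of positive dimension. This variety is connected and not compact, so its closure meets $X_\infty$, and the volume is constant on it by Lemma~\ref{lem:finite}. Thus we obtain the second sum in~\eqref{main}.
\medskip

\noindent \textit{Step 3.} For $I_p$ one cell suffices, and we use the branches chosen in~\eqref{CS}. By~\eqref{support}, exactly one $m \in \Md$ gives a critical point on the support of $\chi_p$, namely $p$. Lemma~\ref{lem:cyl} and Proposition~\ref{prop:reg} yield
\begin{align} \label{local}
	\frac{I_p}{\sqrt{|\det B|}} \sim \frac{\hat{c}(m)}{(4\pi^2 h)^N \sqrt{|\det B|}} \int \chi_p \prod_{j = 1}^N f_{\ba_j}(z_j, s) \, E(W_m) \, d\xi \, d\phi \sim e^{- \frac{\ii s}{2\pi} \Vol(p)} Z_p(s),
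\end{align}
which defines $Z_p$. A change of $\chi_p$ adds an integral without critical sequences and does not affect this series.

According to~\eqref{hess}, at the point $p$ we have
\begin{align}
	|\det W_m''| = \frac{\tau(p)}{|\det B|} \prod_{j = 1}^N |p_j|^{\alpha_j'} |1 - p_j|^{\alpha_j - 1}.
\end{align}
Assume $\tau(p) \neq 0$. The real Hessian of $\Im W_m$ has signature zero, and the modulus of its determinant is $|\det W_m''|^2$. The stationary phase theorem~\cite[Theorem 7.7.5]{H} gives for the integral in~\eqref{local} an expansion in integer powers of $1/s$ with the leading term
\begin{align}
	\Bigl( \frac{4\pi^2}{s} \Bigr)^N \frac{E(W_m)}{|\det W_m''|} \prod_{j = 1}^N |p_j|^{\alpha_j'} |1 - p_j|^{\alpha_j - 1} = \Bigl( \frac{4\pi^2}{s} \Bigr)^N \frac{|\det B|}{\tau(p)} \, E(W_m).
\end{align}
Finally, $sh = 1 + O(s^{-2})$, and $\Im W_m = \Vol(p)$ by~\eqref{euler}. Together with~\eqref{CS} this gives~\eqref{one-loop} and completes the proof. \qed

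\section{From normal surfaces to Witten's formula} \label{sec:surfaces}

\subsection{Absence of degenerate solutions}

For $z \in \C \setminus \{0, 1\}$ the point $(\ln |z|, \ln |z'|)$ stays within a bounded distance from the union of three rays
\begin{align} \label{rays}
	\R_{\geq 0} (-1, 0), \qquad \R_{\geq 0} (0, 1), \qquad \R_{\geq 0} (1, -1).
\end{align}
Call a vector $(\xi, \xi') \in \R^{2N}$ \emph{admissible} if every pair $(\xi_j, \xi_j')$ lies on one of them.

\begin{corollary} \label{cor:normal}
	Assume that $A \xi + B \xi' = 0$ has no nonzero admissible solution. Then $X$ is finite and
	\begin{align} \label{full}
		Z(s) \sim \sum_{z \in X} e^{- \frac{\ii s}{2\pi} \Vol(z)} \, Z_z(s).
	\end{align}
	If in addition all points of $X$ are nondegenerate, then
	\begin{align}
		Z(s) = \sum_{z \in X} \frac{1}{\tau(z)} \exp \Bigl( - \frac{\ii}{2\pi} \bigl( s \Vol(z) + \CS(z) \bigr) \Bigr) + O(1/s).
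	\end{align}
\end{corollary}

\begin{proof}
	Along a sequence converging to a degenerate solution, the vector $(\ln |z|, \ln |z'|)$ tends to infinity while $A \ln |z| + B \ln |z'| \to 0$. Any limit of the normalised vectors is a nonzero admissible solution. So $X_\infty$ is empty. Then the affine variety $X$ is compact, hence finite, and Theorem~\ref{thm:main} applies.
\end{proof}

Admissible integer solutions are the quadrilateral coordinates of normal surfaces that are closed or spun with boundary slopes $\gamma$, see~\cite{Yo, Ti}. Suppose that $M$ has one cusp. For a fixed choice of rays the admissible vectors lie in a Lagrangian subspace, so by~\cite{NZ} the boundary classes of the solutions of the edge equations lie on one line. Hence, if the only closed normal surfaces are vertex links, then~\eqref{full} holds for all slopes with at most $3^N$ exceptions.

\subsection{The figure-eight knot}

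For the standard triangulation with two tetrahedra the edge equation and the holonomies of the meridian and the longitude are~\cite[Chapter 4]{Th}
\begin{align}
	z_1 (1 - z_1) \, z_2 (1 - z_2) = 1, \qquad \mu = z_2 (1 - z_1), \qquad \lambda = z_1^2 (1 - z_1)^2.
\end{align}
The angles $\ba_j = (\frac{1}{3}, \frac{1}{3}, \frac{1}{3})$ have zero rotational holonomy along every slope. For the slope $p/r \neq -2$, given by $\mu^p \lambda^r = 1$, the integral~\eqref{Z} is a constant multiple of
\begin{align}
	\int_{\R^2} \exp \Bigl( \frac{2\pi \ii \, (r x_1^2 + p x_1 x_2 + r x_2^2)}{p + 2r} \Bigr) \, \psi_{\ba_1}(x_1) \, \psi_{\ba_2}(x_2) \, dx,
\end{align}
while for $p/r = -2$ one first relabels the shapes.

\begin{corollary} \label{cor:41}
	For the figure-eight knot the expansion~\eqref{full} over flat connections holds for every slope $p/r \neq \pm 4$.
\end{corollary}

\begin{proof}
	The linear edge equation is $\xi_1 - \xi_1' + \xi_2 - \xi_2' = 0$. Up to scaling, its nonzero admissible solutions $(\xi_1, \xi_1'; \xi_2, \xi_2')$ are
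	\begin{align}
		(1, -1; -2, 0), \qquad (1, -1; 0, 2), \qquad (-2, 0; 1, -1), \qquad (0, 2; 1, -1).
	\end{align}
	On them $\xi_2 - \xi_1' = \pm 1$ and $2(\xi_1 - \xi_1') = \pm 4$. So the slope equation $p (\xi_2 - \xi_1') + 2r (\xi_1 - \xi_1') = 0$ forces $p/r = \pm 4$.
\end{proof}

For the meridian we have $|\det B| = 1$ and $x^T Q x = -2 x_1 x_2$. There are two solutions $z_1 = z_2 = e^{\pm \pi \ii / 3}$, for which
\begin{align}
	m = 0, \qquad W_0 = \frac{\pi^2}{6} \pm 2 \ii v_3, \qquad \tau = \sqrt{3},
\end{align}
where $v_3 = D(e^{\pi \ii / 3})$. By~\eqref{inv} and~\eqref{fourier}, $Z$ equals $e^{-\pi \ii / 12 + O(h^2)}$ times the Andersen--Kashaev function of this knot at the origin. For the latter we obtain
\begin{align}
	\int_{\R + 2\ii h/3} \frac{\Phi_b(y)}{\Phi_b(-y)} \, dy = \frac{2}{\sqrt{3}} \cos \frac{s \Vol(S^3 \setminus 4_1)}{2\pi} + O(1/s),
\end{align}
in contrast to its exponential decay for $b \to 0$ established in~\cite{AK}.

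\subsection{Large volumes}

In any triangulation the degenerate solutions are irrelevant for the highest frequencies.

\begin{corollary} \label{cor:top}
	Let $|v| > (N - 1) v_3$. Then all $z \in X$ with $\Vol(z) = v$ are nondegenerate, and the coefficient of $e^{- \ii s v / 2\pi}$ in the expansion of $Z(s)$ is the sum of the series~\eqref{one-loop} over them. In particular, if the tetrahedra are regular in the complete hyperbolic structure and this structure lies in $X$, then $\Vol(M)$ is the largest frequency of $Z(s)$.
\end{corollary}

\begin{proof}
	We have $|D| \leq v_3$, with equality only at $e^{\pm \pi \ii / 3}$. A degenerate solution has a shape equal to $0$, $1$ or $\infty$, so $v \notin \Vd_\infty$. If $\Vol(z) = v$, then all $\Im z_j$ are nonzero and have the same sign. The imaginary part of~\eqref{hess} is then definite, so $\tau(z) \neq 0$. Finally, the value $N v_3$ is attained at a single point, whose coefficient is nonzero.
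\end{proof}

For example, the last statement applies to the $n$-fold cyclic covers of the figure-eight knot complement with the lifted meridian, whenever $3 \nmid n$. In this case $M_\gamma$ is a Fibonacci manifold whose first homology has odd order.

\section{Further directions} \label{sec:concl}

The main remaining question concerns the series $Z_v^\infty$. Large triangulations usually contain closed normal surfaces, such as tubes around edges, and then Corollary~\ref{cor:normal} does not apply. In the topological setting the exponents $a_i$ in the proof of Proposition~\ref{prop:reg} should be the negatives of Euler characteristics of normal surfaces. When they are even, the measure $|y|^{a_i - 2} d^2 y$ is smooth across $y = 0$. We therefore expect that $Z_v^\infty$ vanishes unless it accounts for flat connections that the triangulation misses, but we have no proof.

It is also natural to extend the method to the state integrals of level $k > 1$ from~\cite{D2}, where the single spiral is replaced by $k$ spirals, and to closed manifolds.

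\appendix

\section*{Appendices}

Appendix~\ref{sec:qprod} proves Lemma~\ref{lem:wkb}. Appendix~\ref{sec:signs} checks that the signs in the gluing equations agree with those produced by the Gauss sums~\eqref{gauss}. Appendix~\ref{sec:vol} shows that $\Vd_\infty$ is finite. In Appendix~\ref{sec:osc} we recall the expansion of oscillatory integrals with analytic phase in the form used in Section~\ref{sec:inf}.

\section{Asymptotics of the \texorpdfstring{$q$}{q}-products} \label{sec:qprod}

\begin{proof}[Proof of Lemma~\ref{lem:wkb}]
	Let $0 \leq t \leq 1$ and let $z$ vary in a compact subset of $\C \setminus [1, \infty)$. For small $\epsilon$ in a narrow sector around the positive axis, the curves $z e^{-\epsilon u}$, $u \geq 0$, stay in a fixed compact subset of the same domain. Apply the Euler--Maclaurin formula to $g(u) = \ln(1 - z e^{-\epsilon u})$. We have $\int_0^\infty g \, du = -\Li(z)/\epsilon$ and $\int_0^\infty |g^{(l)}| \, du = O(|\epsilon|^{l - 1})$. Hence
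	\begin{align}
		(z q^t; q)_\infty = \exp \Bigl( - \frac{\Li(z)}{\epsilon} + r_t(z, \epsilon) \Bigr),
	\end{align}
	where $r_t$ is holomorphic and has a uniform asymptotic expansion in powers of $\epsilon$, starting with $(\frac{1}{2} - t) \ln(1 - z)$. By Cauchy's estimates, the expansion can be differentiated in a smaller domain. So for $\epsilon = 4\pi/(s + \ii)$ the function $r_t$ is smooth in $(z, 1/s)$ up to $1/s = 0$.

	For $|a| < 1$, real $x$ and $z = z(x) \notin [1, \infty)$, formula~\eqref{Phi} gives
	\begin{align} \label{chart0}
		\Phi_b(x + \ii h a) = \frac{(z q^{(1 + a)/2}; q)_\infty}{\overline{(z q^{(1 - a)/2}; q)_\infty}} = E \bigl( \Li(z) \bigr) \exp \Bigl( r_{\frac{1 + a}{2}} - \overline{r_{\frac{1 - a}{2}}} \Bigr).
	\end{align}
	The last factor equals $|1 - z|^{-a}$ at $s = \infty$. As $e^{2\pi h \alpha' x} = |z|^{\alpha'}$, the choice $a = 1 - \alpha$ proves the claim on compact subsets of $\C \setminus [1, \infty)$.

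	On compact subsets of $\PP^1 \setminus [0, 1]$ we use~\eqref{inv} in the form
	\begin{align}
		\Phi_b(x + \ii h a) = e^{- \frac{\pi \ii}{6} + \pi \ii h^2 (\frac{1}{3} - a^2)} \, \frac{|z|^{-a} \, e^{\pi \ii x^2}}{\Phi_b(-x - \ii h a)}
	\end{align}
	and apply~\eqref{chart0} to the denominator, with $z, a$ replaced by $1/z, -a$. By~\eqref{E-ids}, $e^{\pi \ii x^2} = e^{\pi \ii / 4} E(-\frac{1}{2} \log^2(-z))$. The inversion formula for $\Li$ then gives
	\begin{align}
		e^{-\pi \ii / 6} \, e^{\pi \ii x^2} \, E \bigl( -\Li(1/z) \bigr) = E \bigl( \Li(z) \bigr).
	\end{align}
	So the amplitude of $\psi_{\ba}$ is $|z|^{-\alpha''}$ times a smooth function of $(1/z, 1/s)$, and at $s = \infty$ it is again $|z|^{\alpha'} |1 - z|^{\alpha - 1}$. The two domains cover $\PP^1 \setminus \{1\}$, and we glue the amplitudes by a partition of unity.
\end{proof}

\section{Signs and Gauss sums} \label{sec:signs}

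The first statement is a form of Neumann's parity condition~\cite{N}.

\begin{lemma} \label{lem:parity}
	The equation of an edge or of a slope has the form~\eqref{one-eq}.
\end{lemma}

\begin{proof}
	Since $z_j z_j' z_j'' = -1$, the right-hand side is $(-1)^{\sum g_j''}$. Modulo $2$ we have
	\begin{align}
		a_j a_j' + g_j'' \equiv e_j, \qquad e_j = g_j g_j' + g_j' g_j'' + g_j'' g_j,
	\end{align}
	so we need $\sum_j e_j$ to be even.

	The equation comes from a closed path crossing faces of the triangulation. Each passage through a tetrahedron contributes $\pm 1$ to the exponent of the edge shared by the faces of entry and exit. So the number $L$ of crossings is congruent to $\sum_j (g_j + g_j' + g_j'')$. Let $l_j \in \{0, 2, 4\}$ be the number of faces of the $j$-th tetrahedron crossed an odd number of times. Label its faces by the elements of $(\Z/2)^2$. The three types of passages change the label by the three nonzero elements. Hence $l_j = 2$ exactly when $g_j, g_j', g_j''$ are not all of the same parity, that is when $e_j + g_j + g_j' + g_j''$ is odd. Therefore $\sum_j e_j + L \equiv \sum_j l_j/2$. The last sum counts the faces of the triangulation crossed an odd number of times, so it is congruent to $L$.
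\end{proof}

\begin{lemma} \label{lem:gauss}
	Under the conditions~\eqref{datum} the relations~\eqref{support} hold.
\end{lemma}

\begin{proof}
	We have $Q B^T = A^T$ and $B Q B^T = A B^T$. So for $l \in \Z^N$
	\begin{align}
		c(n + B^T l) = (-1)^{l^T A B^T l} \, c(n) = \sigma^l c(n).
	\end{align}
	Thus $\Md$ is contained in the set $\{ e^{2\pi \ii B m} = \sigma \}$, which is a coset of $B^{-1} \Z^N$. Next, the identity $c(n + l) = c(n) \, c(l) \, e^{-2\pi \ii \, l^T Q n}$ implies $|\hat{c}(m + Q l)| = |\hat{c}(m)|$. By~\eqref{datum}, $Q \Z^N + \Z^N = B^{-1} \Z^N$, so $|\hat{c}|$ is constant on the whole coset. The coset has $|\det B|$ classes modulo $\Z^N$, and Parseval's identity finishes the proof.
\end{proof}

\section{Volumes of degenerate solutions} \label{sec:vol}

\begin{lemma} \label{lem:finite}
	The function $\Vol$ takes finitely many values on $\bar{X}$.
\end{lemma}

\begin{proof}
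	Put $g(z) = \sigma z^A (z')^B$. By Hironaka's theorem, there is a smooth projective compactification $Y$ of $U$ with simple normal crossing boundary, on which all $z_j$ and all components of $g$ extend to morphisms to $\PP^1$. The volume is continuous on $Y$, and $\bar{X}$ is the image of $\{g = 1\} \subset Y$. Split this fibre into finitely many connected smooth pieces, each contained in one stratum of $Y$. It suffices to show that the volume is constant along short smooth arcs in each piece.

	Near the fibre put $e = B^{-1} \log g$. On $U$ it differs from $Q \log z - \log(1 - z)$ by a locally constant imaginary vector. From $dD(z) = \ln |z| \, d\arg(1 - z) - \ln |1 - z| \, d\arg z$ and the symmetry of $Q$ we obtain
	\begin{align} \label{dvol}
		d \Vol = \Re e \cdot d\phi - \xi \cdot d \Im e.
	\end{align}
	Take local coordinates in which the boundary is $y_1 \cdots y_l = 0$ and the arc lies in $y_1 = \dots = y_l = 0$. Push the arc into $U$ by setting these coordinates equal to $\delta > 0$. Each $z_j$ is a Laurent monomial in $y_1, \dots, y_l$ times a unit. So on the new arc $\xi = O(\ln \delta)$ and the derivative of $\phi$ is bounded, while $e$ and its derivative are $O(\delta)$. By~\eqref{dvol}, the volume changes along it by $O(\delta \ln \delta)$. Letting $\delta \to 0$ we get the claim.
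\end{proof}

\section{Oscillatory integrals with analytic phase} \label{sec:osc}

The following statement is a standard consequence of resolution of singularities, see~\cite{At} and~\cite[Chapter 7]{AGV}.

\begin{lemma} \label{lem:osc}
	Let $\Pi \subset \R^n$ be a convex polytope on which $y_1, \dots, y_l \geq 0$, and let $a_i > 0$. Let $H$ be smooth and let $\varphi$ be real analytic and real valued near the support of $H$ in $\Pi$. Then, as $s \to +\infty$,
	\begin{align}
		\int_\Pi H(y) \, e^{\ii s \varphi(y)} \prod_{i = 1}^l y_i^{a_i - 1} \, dy \sim \sum_v e^{\ii s v} I_v(s)
	\end{align}
	with finitely many real $v$ and power-log series $I_v$.
\end{lemma}

\begin{proof}
	By a partition of unity we may assume that $H$ is supported in a small neighbourhood of a point $p$. Put $v = \varphi(p)$. The case of constant $\varphi$ is trivial. Otherwise, Hironaka's theorem in the form of~\cite{At} provides a proper analytic modification on which $\varphi - v$, the $y_i$, the equations of the faces of $\Pi$ and the Jacobian are locally monomials times units. Near the fibre over $p$ the unit in $\varphi - v$ can be absorbed into a coordinate. The integral becomes $e^{\ii s v}$ times a finite sum of integrals
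	\begin{align}
		\int_{\R_{> 0}^n} \tilde{H}(x) \, e^{\pm \ii s x^\nu} \prod_{i = 1}^n x_i^{c_i - 1} \, dx, \qquad c_i > 0, \qquad \nu \in \Z_{\geq 0}^n \setminus \{0\},
	\end{align}
	with smooth compactly supported $\tilde{H}$. Replace the exponential by $(x^\nu)^\lambda$. Integration by parts shows that the result is meromorphic in $\lambda$, decays rapidly in vertical strips, and has poles of order at most $n$ in the progressions $-(c_i + \Z_{\geq 0})/\nu_i$. By Mellin inversion, the image of the measure under the map $x \mapsto x^\nu$ has a density that is smooth on $(0, \infty)$ and has a termwise differentiable expansion in powers and logarithms at $0$. Its Fourier transform is therefore asymptotic to a power-log series.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. E. Andersen, \textit{The Witten--Reshetikhin--Turaev invariants of finite order mapping tori I}, Journal f\"ur die reine und angewandte Mathematik \textbf{681} (2013) 1--38.

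\bibitem{AK} J. E. Andersen, R. Kashaev, \textit{A TQFT from quantum Teichm\"uller theory}, Communications in Mathematical Physics \textbf{330} (2014) 887--934, {\tt [1109.6295]}.

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, \textit{Singularities of differentiable maps, Volume II}, Birkh\"auser, 1988.

\bibitem{At} M. F. Atiyah, \textit{Resolution of singularities and division of distributions}, Communications on Pure and Applied Mathematics \textbf{23} (1970) 145--150.

\bibitem{BSS} N. M. Belousov, G. A. Sarkissian, V. P. Spiridonov, \textit{From hyperbolic to complex Euler integrals}, arXiv preprint {\tt [2604.04471]}.

\bibitem{BGP} F. Ben Aribi, F. Gu\'eritaud, E. Piguet-Nakazawa, \textit{Geometric triangulations and the Teichm\"uller TQFT volume conjecture for twist knots}, Quantum Topology \textbf{14} (2023) 285--406.

\bibitem{BW} F. Ben Aribi, K. H. Wong, \textit{The Andersen--Kashaev volume conjecture for FAMED geometric triangulations}, arXiv preprint (2024).

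\bibitem{CM} L. Charles, J. March\'e, \textit{Knot state asymptotics II: Witten conjecture and irreducible representations}, Publications Math\'ematiques de l'IH\'ES \textbf{121} (2015) 323--361.

\bibitem{D1} T. Dimofte, \textit{Quantum Riemann surfaces in Chern--Simons theory}, Advances in Theoretical and Mathematical Physics \textbf{17} (2013) 479--599.

\bibitem{D2} T. Dimofte, \textit{Complex Chern--Simons theory at level $k$ via the 3d--3d correspondence}, Communications in Mathematical Physics \textbf{339} (2015) 619--662.

\bibitem{D3} T. Dimofte, \textit{Perturbative and nonperturbative aspects of complex Chern--Simons theory}, Journal of Physics A \textbf{50} (2017) 443009, {\tt [1608.02961]}.

\bibitem{DG1} T. Dimofte, S. Garoufalidis, \textit{The quantum content of the gluing equations}, Geometry \& Topology \textbf{17} (2013) 1253--1315.

\bibitem{DG2} T. Dimofte, S. Garoufalidis, \textit{Quantum modularity and complex Chern--Simons theory}, Communications in Number Theory and Physics \textbf{12} (2018) 1--52, {\tt [1511.05628]}.

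\bibitem{DGLZ} T. Dimofte, S. Gukov, J. Lenells, D. Zagier, \textit{Exact results for perturbative Chern--Simons theory with complex gauge group}, Communications in Number Theory and Physics \textbf{3} (2009) 363--443, {\tt [0903.2472]}.

\bibitem{DuG} J. J. Duistermaat, V. W. Guillemin, \textit{The spectrum of positive elliptic operators and periodic bicharacteristics}, Inventiones Mathematicae \textbf{29} (1975) 39--79.

\bibitem{FKV} L. D. Faddeev, R. M. Kashaev, A. Yu. Volkov, \textit{Strongly coupled quantum discrete Liouville theory. I: Algebraic approach and duality}, Communications in Mathematical Physics \textbf{219} (2001) 199--219.

\bibitem{GK} S. Garoufalidis, R. Kashaev, \textit{Evaluation of state integrals at rational points}, Communications in Number Theory and Physics \textbf{9} (2015) 549--582.

\bibitem{GW} S. Garoufalidis, C. Wheeler, \textit{Periods, the meromorphic 3D-index and the Turaev--Viro invariant}, arXiv preprint (2022).

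\bibitem{G} S. Gukov, \textit{Three-dimensional quantum gravity, Chern--Simons theory, and the A-polynomial}, Communications in Mathematical Physics \textbf{255} (2005) 577--627.

\bibitem{HKS} C. D. Hodgson, A. J. Kricker, R. M. Siejakowski, \textit{On the asymptotics of the meromorphic 3D-index}, arXiv preprint (2021).

\bibitem{H} L. H\"ormander, \textit{The analysis of linear partial differential operators I}, Springer (2nd ed.), 1990.

\bibitem{LMSWY} T. Liu, S. Ming, X. Sun, B. Wu, T. Yang, \textit{$\mathrm{U}_{q\tilde{q}}\mathfrak{sl}(2;\R)$ Turaev--Viro invariants for cusped $3$-manifolds}, arXiv preprint {\tt [2608.16560]}.

\bibitem{N} W. D. Neumann, \textit{Combinatorics of triangulations and the Chern--Simons invariant for hyperbolic 3-manifolds}, in: Topology '90, de Gruyter, 1992, 243--271.

\bibitem{NZ} W. D. Neumann, D. Zagier, \textit{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985) 307--332.

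\bibitem{O} T. Ohtsuki, \textit{On the asymptotic expansion of the Kashaev invariant of the $5_2$ knot}, Quantum Topology \textbf{7} (2016) 669--735.

\bibitem{Th} W. P. Thurston, \textit{The geometry and topology of three-manifolds}, Princeton lecture notes, 1978--1981.

\bibitem{Ti} S. Tillmann, \textit{Degenerations of ideal hyperbolic triangulations}, Mathematische Zeitschrift \textbf{272} (2012) 793--823.

\bibitem{W1} E. Witten, \textit{Quantum field theory and the Jones polynomial}, Communications in Mathematical Physics \textbf{121} (1989) 351--399.

\bibitem{W2} E. Witten, \textit{Quantization of Chern--Simons gauge theory with complex gauge group}, Communications in Mathematical Physics \textbf{137} (1991) 29--66.

\bibitem{Ya} M. Yamazaki, \textit{Komaba lectures on Chern--Simons theory with complex gauge groups}, arXiv preprint {\tt [2612.04819]}.

\bibitem{Yo} T. Yoshida, \textit{On ideal points of deformation curves of hyperbolic 3-manifolds with one cusp}, Topology \textbf{30} (1991) 155--170.

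\end{thebibliography}
\end{document}
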